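\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\La}{\Lambda^{2\alpha}}
\newcommand{\bkt}[1]{\langle #1\rangle}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Xc}{\mathcal{X}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{Smooth Self-Similar Solutions to the 2D Navier--Stokes Equations\\
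with Arbitrarily Weak Fractional Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $0<\alpha<1$ we construct smooth forward self-similar solutions to the 2D Navier--Stokes equations with dissipation $(-\Delta)^\alpha$, starting from locally Lipschitz homogeneous data of any size, and we bound all their derivatives in the far field. For $\alpha>\frac14$, the difference from the fractional heat profile decays at the optimal rate $|y|^{1-4\alpha}$, with no logarithmic loss. For $\alpha>\frac12$, data that are merely bounded on the unit circle are allowed, and every weak profile that differs from the heat profile by an element of $L^{2/(2\alpha-1)}$ is smooth and obeys uniform estimates. This includes all $H^\alpha$ solutions at the critical value $\alpha=\frac23$. For $\alpha$ near $1$ we show that the Lebesgue exponent cannot be lowered, by finding a datum with one smooth and one singular self-similar solution.
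\end{abstract}

\section{Introduction}
Let $0<\alpha<1$ and $\La=(-\Delta)^\alpha$. This paper concerns the Cauchy problem
\begin{equation}\label{NS}
\pa_tu+u\cdot\nabla u+\nabla p+\La u=0,\qquad \dv u=0,\qquad u(\cdot,0)=u_0
\end{equation}
on $\R^2\times(0,\infty)$, for divergence-free data of the form $u_0(x)=|x|^{1-2\alpha}\bar u_0(x/|x|)$. Set $\kappa:=\frac1{2\alpha}$. Such data are fixed by the scaling of \eqref{NS}, so one looks for self-similar solutions
\[
u(x,t)=t^{\kappa-1}U(x/t^\kappa),\qquad \om(x,t):=\curl u=t^{-1}\Omega(x/t^\kappa).
\]
The profile $U$ and its vorticity $\Omega$ have to satisfy
\begin{gather}
\La U-(1-\kappa)U-\kappa y\cdot\nabla U+U\cdot\nabla U+\nabla P=0,\qquad \dv U=0,\label{profile}\\
\La\Omega-\Omega+(U-\kappa y)\cdot\nabla\Omega=0.\label{vort}
\end{gather}
We compare $U$ with the fractional heat profile, and write
\[
U_0:=e^{-\La}u_0,\qquad V:=U-U_0 .
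\]
For $\alpha<\frac12$ the datum grows at infinity, and the integral defining $U_0$ converges absolutely only if $\alpha>\frac14$.

\subsection{Main result}
Hou and Song \cite[Theorem 1.1]{HS} proved that for $\frac12<\alpha<1$ and Lipschitz $\bar u_0$ there is a weak solution of \eqref{profile} with $V\in H^\alpha$. For $\alpha>\frac23$ they showed that all such solutions are smooth and satisfy pointwise estimates, with a logarithmic loss if $\bar u_0$ is only Lipschitz. Choi \cite[Theorem 2.1]{Choi} then constructed a smooth profile for $\frac12<\alpha<1$ and $\bar u_0\in C^1$.

We write $C^s:=C^{n,\beta}$ when $s=n+\beta$ with $n\in\Z_{\ge0}$ and $\beta\in(0,1]$, and $C^0:=L^\infty$. So, from now on, $s=1$ stands for Lipschitz data. For $\alpha>\frac12$, a \emph{weak solution} is a divergence-free $U\in L^2+L^\infty$ that satisfies \eqref{profile} against divergence-free fields in $C_c^\infty(\R^2)$, and we set $p_*:=\frac{2}{2\alpha-1}>2$.

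\begin{theorem}\label{main}
Suppose that either $0<\alpha<1$ and $s\ge1$, or $\frac12<\alpha<1$ and $s\ge0$. Let $u_0$ be divergence free and $(1-2\alpha)$-homogeneous, with $\|\bar u_0\|_{C^s(\Sp^1)}\le M$.

\smallskip\noindent(i) (Existence) There is a smooth solution $(U,P)$ of \eqref{profile} such that $u(t)\to u_0$ in $L^2_{loc}(\R^2)$ as $t\to0^+$, and for all $k\in\Z_{\ge0}$,
\begin{align}
|\nabla^kU(y)|&\le C(1+|y|)^{1-2\alpha-\min(k,s)},\label{estU}\\
|\nabla^k(U-U_0)(y)|&\le C(1+|y|)^{2-4\alpha-\min(k+1,s)}\qquad\text{if }\alpha>\tfrac14.\label{estV}
\end{align}
The constants depend only on $\alpha,s,k,M$.

\smallskip\noindent(ii) (Regularity) Let $\alpha>\frac12$. Every weak solution with $U-U_0\in L^{p_*}(\R^2)$ is smooth and satisfies \eqref{estU} and \eqref{estV}. This applies to every weak solution with $U-U_0\in H^\alpha$ when $\frac23\le\alpha<1$. It also applies to the solutions constructed in \cite[Section 3]{HS}, for all $\frac12<\alpha<1$.
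\end{theorem}

The hypothesis in (ii) is optimal, at least when $\alpha$ is close to $1$.

\begin{theorem}\label{singular}
There is $\alpha_*\in(\frac34,1)$ with the following property. For each $\alpha\in(\alpha_*,1)$ there is a nonzero $(1-2\alpha)$-homogeneous field $u_0$, smooth away from the origin, such that $U=u_0$ is a weak solution of \eqref{profile} on $\R^2$. This solution is unbounded, while $U-U_0\in L^{p_*,\infty}\cap L^q$ for all $1\le q<p_*$. In particular, \eqref{NS} has at least two self-similar solutions with datum $u_0$.
\end{theorem}

\noindent\textit{Remarks.} For Lipschitz data, \eqref{estV} reads $|\nabla^kV|\le C(1+|y|)^{1-4\alpha}$. For $k=0$ this rate cannot be improved unless $u_0$ is a steady Euler flow away from the origin; see Section \ref{sec:decay}. The case $s=0$ allows vortex sheets along rays. For $\alpha\le\frac14$, the growth of $U$ means that $\La U$ is defined only up to a constant vector, through $\nabla\La U=\La\nabla U$. That constant is absorbed in the pressure.

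One question is not settled here. For $\frac12<\alpha<\frac23$ we do not prove that an \emph{arbitrary} weak solution with $V\in H^\alpha$ is smooth. Theorem \ref{main} shows that an exceptional solution would have $V\notin L^{p_*}$ and could not come from the approximation scheme of \cite{HS}. The solutions of Theorem \ref{singular} are not in the $H^\alpha$ class.

\subsection{Comparison with existing literature}
\subsubsection{Forward self-similar solutions}
The large data theory began with Jia and \v Sver\'ak \cite{JS}, who read off the far field of a profile from local regularity near $t=0$. We use the same principle. Fractional dissipation in 3D is treated in \cite{LMZ,MZ}, and the 2D equations with $\alpha=1$ in \cite{AGKR,GLX,GLX2}. Self-similar 2D Euler flows, with the homogeneities that correspond to $\frac12<\alpha<1$, are constructed in \cite{Choi,HQSZ}.

The closest works are \cite{HS} and \cite{Choi}. Choi bounds $\Omega$ in $L^{1/\alpha,\infty}$, and then in $L^\infty$ by the nonlinear maximum principle of Constantin and Vicol \cite{CV}. Lemma \ref{apriori}(i) below is a stationary form of these two bounds. His theorem does not contain far field estimates, and it requires decaying data. To our knowledge, the following parts of Theorem \ref{main} are new:
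\begin{itemize}
\item existence for $0<\alpha\le\frac12$, and existence for bounded or H\"older angular data when $\alpha>\frac12$;
\item the pointwise estimates for $\alpha\le\frac23$;
\item the regularity of all $H^\alpha$ solutions at $\alpha=\frac23$, a case left open in \cite{HS};
\item the absence of a logarithm for Lipschitz data.
\end{itemize}
The logarithm is removed in \cite{HS}, and for the classical equations in \cite{BP,LMZ2}, under a $C^{1,\beta}$ assumption.

\subsubsection{Connection with nonuniqueness}
Leray solutions of the forced version of \eqref{NS} are not unique \cite{AC}. Numerical bifurcations of smooth unforced profiles in related 2D models are reported in \cite{AGKR,HS}. Theorem \ref{singular} rests on a different and simpler mechanism: a singular steady state competes with a solution that smooths out. Cheskidov and H.~Hou \cite{CH} use this mechanism in spaces of negative regularity. Our steady states are fractional relatives of the Jeffery--Hamel flows described in \cite{Sv}.

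\subsection{Strategy of the proof}
When $\alpha\le\frac12$, transport is not a perturbation of diffusion, and \eqref{estV} does not put $V$ in $L^2$. We therefore work with maximum principles for \eqref{vort}. A level set inequality and a barrier give $|\Omega|\lesssim(1+|y|)^{-2\alpha}$, and the Leray--Schauder theorem then gives a solution. A maximum principle for each Littlewood--Paley block of $\om$ gives smoothness and the far field bounds.

Two logarithms have to be avoided. The first arises in passing from $\Omega$ to $\nabla U$. Self-similarity controls the radial derivative of $U$, and this derivative, the curl and the divergence determine $\nabla U$ algebraically. The second comes from the Leray projection. Here we use $-\Delta P=\pa_iU_j\pa_jU_i$, which expresses $\nabla P$ through $\nabla U$ with a locally integrable kernel.

For $\alpha>\frac12$, the maximum principle also bounds $\|U\|_{L^\infty}$ linearly by local $L^2$ norms of $U$. A local energy estimate at the length scale $\|U\|_{L^\infty}$ then gives $\|U\|_{L^\infty}\lesssim 1+M\|U\|_{L^\infty}^{2-2\alpha}$. This closes because $2-2\alpha<1$, and it uses no regularity of $\bar u_0$.

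\medskip\noindent\textit{Organization of the paper.} Section \ref{sec:prelim} collects linear estimates. Sections \ref{sec:exist}--\ref{sec:decay} prove Theorem \ref{main}(i) for $s\ge1$, and Section \ref{sec:weak} proves the rest of Theorem \ref{main}. Section \ref{sec:sing} proves Theorem \ref{singular}. Two lemmas on kernels are proved in Appendix \ref{app}.

\medskip\noindent\textit{Notations.} We put $\bkt y=(1+|y|^2)^{1/2}$ and $y^\perp=(-y_2,y_1)$, and $\PP$ is the Leray projection. We fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. The operators $\Delta_j$ ($j\ge-1$) and $S_j=\sum_{i<j}\Delta_i$ are the Littlewood--Paley projections of \cite{BCD}. The space $\Cc^\gamma:=B^\gamma_{\infty,\infty}$ equals $C^\gamma$ for non-integer $\gamma>0$. A subscript $b$, as in $C_b^\infty$, means that the function and its derivatives are bounded.

\section{Preliminaries}\label{sec:prelim}
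Let $H_t$ be the kernel of $e^{-t\La}$ and, for $\alpha>\frac12$, let $\Oc_t$ be the kernel of $e^{-t\La}\PP\dv$. We use the standard bounds (for the second, see \cite[Lemma A.6]{HS})
\begin{equation}\label{kernels}
|\nabla^kH_t(x)|\lesssim t\,(t^\kappa+|x|)^{-2-2\alpha-k},\qquad |\nabla^k\Oc_t(x)|\lesssim(t^\kappa+|x|)^{-3-k}.
\end{equation}
For $\alpha>\frac12$ and a matrix field $F$, the self-similar Duhamel operator is
\[
\Tc F:=\int_0^1t^{2\kappa-2}\,\Oc_{1-t}*\big[F(\cdot/t^\kappa)\big]\,dt .
\]

Let $m\in\R$, $\sigma\ge0$ and $A=\{\frac12<|x|<2\}$. We say that $f\in C^\infty(\R^2)$ belongs to $\Xc^{m,\sigma}$ if the functions $f^{[R]}(x):=R^mf(Rx)$ satisfy
\[
\|f^{[R]}\|_{C^\sigma(A)}\le C,\qquad \|\nabla^kf^{[R]}\|_{L^\infty(A)}\le C_kR^{k-\sigma}\quad(k>\sigma)
\]
for all $R\ge1$. A bound in $\Xc^{m,\sigma}$ means a bound for each of these constants and for each derivative of $f$ on $B_2$. Members of $\Xc^{m,\sigma}$ satisfy $|\nabla^kf|\lesssim\bkt y^{-m-\min(k,\sigma)}$, and for $\sigma=0$ this property characterizes the class. We have $\nabla\Xc^{m,\sigma+1}\subset\Xc^{m+1,\sigma}$, and the Leibniz rule gives $\Xc^{m,\sigma}\cdot\Xc^{m',\sigma}\subset\Xc^{m+m',\sigma}$.

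\begin{lemma}[Far field of linear flows]\label{linear}
Let $\frac14<\alpha<1$.

\noindent(a) If $\bar u_0\in C^s$ with $s\ge0$, then $U_0\in\Xc^{2\alpha-1,s}$.

\noindent(b) If $N\in\Xc^{4\alpha-1,\sigma}$, then
\[
\Big|\nabla^k\int_0^1t^{\kappa-2}H_{1-t}*\big[N(\cdot/t^\kappa)\big]\,dt\Big|\lesssim\bkt y^{1-4\alpha-\min(k,\sigma)}.
\]
(c) If $\alpha>\frac12$, $m\ge0$, $0\le\sigma<1$ and $m+\sigma\le3$, then $\Tc$ maps $\Xc^{m,\sigma}$ into $\Xc^{m+\sigma,0}$.

\noindent Bounded sets of data give uniform constants.
\end{lemma}

\begin{lemma}[Smoothing by $\Tc$]\label{Tmap}
Let $\frac12<\alpha<1$. Then $\Tc:L^q\to L^r$ is bounded if $1<q\le r<\infty$ and $\frac1q-\frac1r\le\frac1{p_*}$, and also if $q>p_*$ and $r=\infty$. Moreover, $\Tc:L^\infty\cap\Cc^\gamma\to\Cc^{\gamma+\alpha-1/2}$ is bounded for $\gamma\ge0$.
\end{lemma}

The next inequality is a simple variant of the lower bounds in \cite{CV}. Its second part is the frequency localized maximum principle of Wang and Zhang \cite{WZ}. Fix a Schwartz function $\rho\ge0$ of integral one with $\hat\rho$ supported in $B_{1/2}$, and put $\rho_\ell=\ell^{-2}\rho(\cdot/\ell)$.

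\begin{lemma}\label{maxp}
There is $c=c(\alpha)>0$ such that, if $f\in C_b^2$ attains its maximum at $y_0$, then
\[
\La f(y_0)\ge c\,\ell^{-2\alpha}\big(f(y_0)-\rho_\ell*f(y_0)\big)\qquad\text{for all }\ell>0 .
\]
In particular, $\La f(y_0)\ge c\,2^{2\alpha j}f(y_0)$ if $f=\Delta_jg$ with $j\ge0$.
\end{lemma}
\begin{proof}
We have $\La f(y_0)=c_\alpha\int(f(y_0)-f(y_0-z))|z|^{-2-2\alpha}dz$. The integrand is nonnegative, and $\rho_\ell(z)\lesssim\ell^{2\alpha}|z|^{-2-2\alpha}$. For the last claim take $\ell=2^{-j}$, so that $\rho_\ell*f=0$.
\end{proof}

Finally, let $\Kc(z)=z^\perp/(2\pi|z|^2)$. If $|\Omega|\le K\bkt y^{-2\alpha}$, then
\[
\Bc\Omega(y):=\int\big(\Kc(y-z)-\Kc(-z)\big)\Omega(z)\,dz
\]
is a divergence-free field with curl $\Omega$ that vanishes at the origin. H\"older's inequality and direct integration give
\begin{gather}
|\Bc\Omega(y)-\Bc\Omega(y')|\lesssim\|\Omega\|_{L^r}|y-y'|^{1-2/r}\qquad(2<r<\infty),\label{BS1}\\
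|\Bc\Omega|\lesssim K|y|^{1-2\alpha}\quad(\alpha<\tfrac12),\qquad |\Kc*\Omega|\lesssim K\bkt y^{1-2\alpha}\quad(\alpha>\tfrac12).\label{BS2}
\end{gather}

\section{Existence of solutions with bounded vorticity}\label{sec:exist}
In Sections \ref{sec:exist}--\ref{sec:decay} we assume $0<\alpha<1$ and $s\ge1$. Thus $\om_0:=\curl u_0$ satisfies $|\om_0|\lesssim M|x|^{-2\alpha}$. We call a continuous divergence-free field $U$ an \emph{admissible profile} if
\begin{itemize}
\item $U(y)=o(|y|)$ at infinity and $K:=\|\bkt y^{2\alpha}\Omega\|_{L^\infty}<\infty$;
\item \eqref{vort} holds in distributions, and $\om(t)\to\om_0$ in distributions as $t\to0^+$.
\end{itemize}
By Liouville's theorem, such a field equals $U(0)+\Bc\Omega$.

\begin{proposition}\label{exist}
An admissible profile exists.
\end{proposition}

The proof rests on the following linear estimate.

\begin{lemma}[A priori estimate]\label{apriori}
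Let $0\le\nu\le1$ and $M_*>0$, and let $b$ be a smooth divergence-free field. Suppose that $\Omega\in C_b^2$ satisfies
\[
\Lc\Omega:=-\nu\Delta\Omega+\La\Omega+(b-\kappa y)\cdot\nabla\Omega-\Omega=0,\qquad\limsup_{|y|\to\infty}|y|^{2\alpha}|\Omega(y)|\le M_* .
\]
(i) For $1/\alpha<r\le\infty$ we have $\|\Omega\|_{L^r}\le C(\alpha,r)M_*$.

\noindent(ii) If $|b|\le A_*\bkt y^{1-\alpha}$, then $|\Omega|\le C(\alpha,A_*)M_*\bkt y^{-2\alpha}$.
\end{lemma}
\begin{proof}
It is enough to treat the positive part of $\Omega$.

(i) For $h>0$ the set $\{\Omega>h\}$ is bounded. Let $\mu(h)$ be its measure and $F(h)=\int(\Omega-h)_+$, so that $F'=-\mu$ a.e. Multiply the equation by smooth nondecreasing functions of $\Omega$ that approximate $\mathbf 1_{\{\Omega>h\}}$, and integrate. Both diffusion terms are nonnegative and the term with $b$ vanishes. The term $-\kappa y\cdot\nabla\Omega$ gives $2\kappa F$. Hence
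\[
\tfrac1\alpha F(h)\le\int_{\{\Omega>h\}}\Omega=F(h)-hF'(h),
\]
which says that $h^{1/\alpha-1}F(h)$ is nonincreasing. As $h\to0$,
\[
F(h)\le O(1)+\int\big(2M_*|y|^{-2\alpha}-h\big)_+dy=O(1)+CM_*^{1/\alpha}h^{1-1/\alpha}.
\]
So $F(h)\lesssim M_*^{1/\alpha}h^{1-1/\alpha}$ for all $h$, and $\mu(h)\le\frac2hF(\frac h2)\lesssim(M_*/h)^{1/\alpha}$.

Suppose that $\Omega$ has a positive maximum $m$, attained at $y_0$. Among sets of given measure, a ball centered at $y_0$ maximizes the integral of any decreasing function of $|y-y_0|$. Therefore the equation at $y_0$ gives
\[
m\ge\La\Omega(y_0)\gtrsim m\int_{\{\Omega\le m/2\}}\frac{dy}{|y-y_0|^{2+2\alpha}}\gtrsim m\,\mu(m/2)^{-\alpha}\gtrsim\frac{m^2}{M_*}.
\]
Thus $m\lesssim M_*$. Together with the bound for $\mu$, this proves (i).

(ii) Let $w=\bkt y^{-2\alpha}+\bkt y^{-5\alpha/2}$. Since $2\alpha<2$, we have $\La w=O(\bkt y^{-4\alpha})$. Also $b\cdot\nabla w=O(\bkt y^{-3\alpha})$. Hence
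\[
\Lc w=\tfrac14\bkt y^{-5\alpha/2}+O(\bkt y^{-3\alpha})>0\qquad\text{for }|y|\ge R_0(\alpha,A_*).
\]
If $\lambda:=\sup\Omega/w$ exceeds $M_*$, it is attained at some $y_0$. The function $\lambda w-\Omega\ge0$ vanishes there, so $\lambda\Lc w(y_0)=\Lc(\lambda w-\Omega)(y_0)\le0$. This forces $|y_0|\le R_0$, and (i) bounds $\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
\textbf{Step 1: An approximate problem.} Fix $\nu\in(0,1]$. Let $Y$ be the space of continuous functions with finite norm $\|\bkt y^{2\alpha}\Omega\|_{L^\infty}$. For $\Omega\in Y$ write $\Bc\Omega=\nabla^\perp\psi$ with $\psi(0)=0$, and set $b[\Omega]=\nabla^\perp(\zeta(\nu y)\psi)$. This field is supported in $B_{2/\nu}$ and equals $\Bc\Omega$ on $B_{1/\nu}$. By \eqref{BS1},
\begin{equation}\label{bbound}
|b[\Omega](y)|\le C(\alpha)\|\Omega\|_{L^{2/\alpha}}|y|^{1-\alpha}.
\end{equation}
Let $G_t$ be the kernel with symbol $\exp\big(-(1-t)|\xi|^{2\alpha}-\alpha\nu(1-t^{2\kappa})|\xi|^2\big)$. It is the propagator from time $t$ to time $1$ of the scale invariant operator $\pa_t+\La-\nu t^{2\kappa-1}\Delta$. Define
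\[
\Sc\Omega:=G_0*\om_0-\int_0^1\dv G_t*F_t\,dt,\qquad F_t:=t^{\kappa-2}F(\cdot/t^\kappa),\quad F:=b[\Omega]\,\Omega .
\]
The first term is in $C_b^\infty$ and is bounded by $C(\alpha)M\bkt y^{-2\alpha}$.

We estimate the integral with constants depending on $\nu$. For $t\le\frac12$, all derivatives of $G_t$ are bounded, and $\|F_t\|_{L^1}=t^{3\kappa-2}\|F\|_{L^1}$ is integrable in $t$. For $t\ge\frac12$, the Gaussian factor gives $\|\nabla G_t*F_t\|_{\Cc^{\gamma+1/2}}\lesssim(1-t)^{-3/4}\|F\|_{\Cc^\gamma}$. Moreover, $F_t$ is supported in $B_{2/\nu}$, and $|\nabla G_t(x)|\lesssim|x|^{-2-2\alpha}$ for $|x|\ge1$, uniformly in $t$. So the integral gains half a derivative over $F$ and is $O(\bkt y^{-2-2\alpha})\|F\|_{L^\infty}$. It follows that $\Sc:Y\to Y$ is continuous and compact.

\textbf{Step 2: Fixed point.} Let $\Omega=\lambda\Sc\Omega$ with $\lambda\in[0,1]$. Iterating the gain of regularity gives $\Omega\in C_b^\infty$. By scaling, $t^{-1}\Omega(x/t^\kappa)$ satisfies the corresponding Duhamel formula at every time. Hence $\Lc\Omega=0$ with $b=\lambda b[\Omega]$, and Lemma \ref{apriori} applies with $M_*=C(\alpha)M$. Part (i), then \eqref{bbound}, then part (ii) give $\|\Omega\|_Y\le C(\alpha,M)$. The Leray--Schauder theorem provides a fixed point $\Omega_\nu$ of $\Sc$ with this bound.

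\textbf{Step 3: The limit $\nu\to0$.} Along a sequence, $\bkt y^{2\alpha}\Omega_\nu$ converges weakly-$*$ in $L^\infty$ to some $\bkt y^{2\alpha}\Omega$. Then $b[\Omega_\nu]\to U:=\Bc\Omega$ pointwise, and locally uniformly by \eqref{BS1}. So \eqref{vort} holds. In the variables $(x,t)$ we have $|\om_\nu|\lesssim|x|^{-2\alpha}$, and the drift is $O(t^{-1/2}|x|^{1-\alpha})$ by \eqref{bbound}. The equation therefore gives $|\bkt{\om_\nu(t)-\om_0,\varphi}|\le C_\varphi t^{1/2}$ for $\varphi\in C_c^\infty$ and $t\le1$, uniformly in $\nu$. This bound passes to the limit.
\end{proof}

\section{Regularity upgrade and uniform estimates}\label{sec:reg}
\subsection{Normalization of the velocity}
If $U$ is admissible, then so is
\[
U^a(y):=U(y+a)-\kappa a,\qquad a\in\R^2 .
\]
To remove this freedom, we call $U$ \emph{normalized} if $U(0)=0$ in the case $\alpha\le\frac14$, and if $U-U_0\to0$ at infinity in the case $\alpha>\frac14$. Since $U$ is sublinear, Brouwer's theorem always gives an $a$ with $U^a(0)=0$.

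\begin{lemma}\label{normal}
Let $U$ be admissible. The constants below depend only on $\alpha$ and on upper bounds for $M$, $K$ and $|U(0)|$.

\noindent(i) If $\alpha>\frac14$, then $\|U-U_0\|_{L^\infty}\le C$, the limit $c(U):=\lim_{|y|\to\infty}(U-U_0)$ exists, $c(U^a)=c(U)-\kappa a$, and
\begin{equation}\label{duh}
U-U_0-c(U)=-\int_0^1t^{\kappa-2}H_{1-t}*\big[N(\cdot/t^\kappa)\big]\,dt,\qquad N:=\PP(\Omega U^\perp).
\end{equation}
(ii) Some $U^a$ is normalized. If $U$ itself is normalized, then $|U|\le C\bkt y^{1-2\alpha}$.
\end{lemma}
\begin{proof}
(i) Here $\Omega\in L^4$. By \eqref{BS1}, $U$ is $\frac12$-H\"older and $|U|\lesssim\bkt y^{1/2}$. Choose $q$ with
\[
\max(0,\alpha-\tfrac12)<\tfrac1q<\alpha-\tfrac14 .
\]
Then $U\Omega\in L^q$, and $\|u\om(t)\|_{L^q}=t^{\kappa-2+2\kappa/q}\|U\Omega\|_{L^q}$ is integrable on $(0,1)$. So the right side $\tilde V$ of \eqref{duh} belongs to $L^q$.

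Test $\pa_t\om+\La\om=-\curl(\om u^\perp)$ with $e^{-(1-t)\La}\varphi$, where $\varphi\in C_c^\infty$. Since $|\om(t)|\le K|x|^{-2\alpha}$, we may pass to the limit at $t=0$, and we find $\Omega=\curl(U_0+\tilde V)$. Thus $U-U_0-\tilde V$ is harmonic. It is the sum of a sublinear function and an $L^q$ function, so it is constant. Now $\tilde V\in L^q$ has the modulus of continuity of $U-U_0$. Hence it is bounded by $C$ and tends to zero at infinity. Evaluating at $y=0$ bounds $c(U)$. The formula for $c(U^a)$ holds because $\nabla U_0\to0$ at infinity.

(ii) For $\alpha>\frac14$ take $a=c(U)/\kappa$. The bound follows from \eqref{BS2} if $\alpha\le\frac14$, and from (i) and Lemma \ref{linear}(a) if $\frac14<\alpha\le\frac12$. If $\alpha>\frac12$, then $U\to0$ at infinity, so $U=\Kc*\Omega$ and \eqref{BS2} applies again.
\end{proof}

\subsection{Local estimates up to the initial time}
\begin{lemma}\label{local}
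Let $B'\Subset B$ be balls, $\sigma\ge0$ and $0<T\le1$. Let $u$ be continuous on $B\times(0,T]$, and let $\om$ be continuous on $(0,T]$ with values in $L^1(\bkt x^{-2-2\alpha}dx)$, with norm at most $L$. Suppose that, in $B\times(0,T]$,
\[
\pa_t\om+\dv(u\om)+\La\om=0,\quad\dv u=0,\quad\curl u=\om,\quad|u|+|\om|\le L .
\]
Suppose also that $\om(t)\to\om_{in}$ in distributions on $B$, with $\|\om_{in}\|_{C^\sigma(B)}\le L_0$. Then for $\gamma\ge\sigma$,
\begin{equation}\label{loc1}
\|\om(t)\|_{\Cc^\gamma(B')}+\|u(t)\|_{\Cc^{\gamma+1}(B')}\le Ct^{-\kappa(\gamma-\sigma)} .
\end{equation}
If $\sigma$ is an integer, then also
\begin{equation}\label{loc2}
\|\nabla^\sigma\om(t)\|_{L^\infty(B')}\le C_0L_0+Ct^{1/4}.
\end{equation}
Here $C_0=C_0(\sigma,B,B')$ and $C=C(\alpha,\gamma,\sigma,B,B',L,L_0)$.
\end{lemma}
\begin{proof}
\textbf{Step 1: The localized equation.} Take $\chi,\chi_1,\chi_2\in C_c^\infty(B)$, each equal to $1$ near the support of the preceding one. For $\gamma\ge0$ put $Q=Q_\gamma(t):=1+\|\chi_2\om(t)\|_{\Cc^\gamma}$. Write $u=\nabla^\perp\psi$ in $B$, with $\psi$ vanishing at the center, and set $\tilde u=\nabla^\perp(\chi_1\psi)$. Interior estimates for $\Delta\psi=\om$ give
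\begin{equation}\label{ell}
\|\tilde u\|_{\Cc^1}\lesssim1,\qquad\|\tilde u\|_{\Cc^{\gamma+1}}\lesssim Q .
\end{equation}
Let $f=\chi\om$ and $D_j=\pa^\beta\Delta_j$, where $\beta$ is a multi-index. Then
\begin{equation}\label{block}
(\pa_t+\tilde u\cdot\nabla+\La)D_jf=r_j:=D_j\big(\om\,\tilde u\cdot\nabla\chi+[\La,\chi]\om\big)+[\tilde u\cdot\nabla,D_j]f .
\end{equation}
We claim that
\begin{equation}\label{source}
\|r_j(t)\|_{L^\infty}\lesssim2^{j(|\beta|+\alpha-\gamma)}Q_\gamma(t).
\end{equation}

The tame product estimate gives $\|\om\,\tilde u\cdot\nabla\chi\|_{\Cc^\gamma}\lesssim Q$. Next,
\[
[\La,\chi]\om=[\La,\chi](\chi_2\om)-\chi\La\big((1-\chi_2)\om\big).
\]
All derivatives of the last term are controlled by the weighted $L^1$ norm of $\om$. Up to a low frequency part that maps $L^\infty$ into $C_b^\infty$, the commutator $[\La,\chi]$ is a pseudodifferential operator of class $S^{2\alpha-1}_{1,0}$. It therefore maps $\Cc^\gamma$ to $\Cc^{\gamma+1-2\alpha}\subset\Cc^{\gamma-\alpha}$; see \cite[Chapter 13, \S8]{Taylor}.

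For the last term of $r_j$, split $\tilde u=u^{lo}+u^{hi}$ with $u^{lo}=S_{j-3}\tilde u$. Since $u^{hi}$ is divergence free, its contribution is at most
\[
C2^{j(|\beta|+1)}\|u^{hi}\|_{L^\infty}\|f\|_{L^\infty}\lesssim2^{j(|\beta|-\gamma)}Q .
\]
In the commutator with $u^{lo}$, only frequencies of $f$ of size $2^j$ appear. By the mean value theorem it is at most $C2^{j(|\beta|-\gamma)}\|\nabla u^{lo}\|_{L^\infty}Q$. Since $\|\nabla u^{lo}\|_{L^\infty}\lesssim j+2\lesssim2^{\alpha j}$ by \eqref{ell}, the claim follows.

\textbf{Step 2: Iteration.} Take $\beta=0$ and $j\ge0$. The function $\Delta_jf$ is $C^1$ in $t>0$ and vanishes at spatial infinity. It converges uniformly to $\Delta_j(\chi\om_{in})$ as $t\to0$. Evaluate \eqref{block} at a maximum point of $|\Delta_jf(t)|$ and use Lemma \ref{maxp}. This bounds the upper left derivative of $\|\Delta_jf\|_{L^\infty}$ by $\|r_j\|_{L^\infty}-c2^{2\alpha j}\|\Delta_jf\|_{L^\infty}$. Hence, for $0\le t_0<t$,
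\begin{equation}\label{gain}
\|\Delta_jf(t)\|_{L^\infty}\le e^{-c2^{2\alpha j}(t-t_0)}\|\Delta_jf(t_0)\|_{L^\infty}+C2^{-j(\gamma+\alpha)}\sup_{(t_0,t)}Q_\gamma .
\end{equation}

We show that $\|\chi\om(t)\|_{\Cc^\gamma}\lesssim t^{-\kappa(\gamma-\sigma)_+}$ for every $\gamma\ge0$ and every cutoff $\chi$. This holds for $\gamma=0$. If it holds for some $\gamma<\sigma$, then \eqref{gain} with $t_0=0$ gives it for $\min(\gamma+\alpha,\sigma)$. So it holds for $\gamma=\sigma$. If it holds for some $\gamma\ge\sigma$, take $t_0=t/2$ and $\gamma'\in[\gamma,\gamma+\alpha]$. Then both terms in \eqref{gain} are $O(2^{-j\gamma'}t^{-\kappa(\gamma'-\sigma)})$. This completes the induction, and \eqref{loc1} follows from \eqref{ell}.

\textbf{Step 3: Integer $\sigma$.} Take $|\beta|=\sigma$ and $\gamma=\sigma+\frac32\alpha$ in \eqref{source}. By Step 2, $\sum_j\|r_j(t)\|_{L^\infty}\lesssim t^{-3/4}$. Sum \eqref{block} over $j<J$ and apply the ordinary maximum principle:
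\[
\|\pa^\beta S_Jf(t)\|_{L^\infty}\le\|\pa^\beta S_J(\chi\om_{in})\|_{L^\infty}+Ct^{1/4}.
\]
Letting $J\to\infty$ proves \eqref{loc2}.
\end{proof}

\subsection{Estimates of $U$}
\begin{proposition}\label{Ubound}
Every normalized admissible profile belongs to $\Xc^{2\alpha-1,s}$, with bounds that depend only on $\alpha,s,M$. In particular it is smooth and satisfies \eqref{estU}.
\end{proposition}
\begin{proof}
In the first two steps the constants may also depend on $K$ and $|U(0)|$.

\textbf{Step 1: Rescaling.} By Lemma \ref{normal}, $|u|\lesssim(t^\kappa+|x|)^{1-2\alpha}$ and $|\om|\lesssim(t^\kappa+|x|)^{-2\alpha}$. Lemma \ref{local} on $B_3\times(\frac12,1]$, with $\sigma=0$, bounds all derivatives of $U$ on $B_2$.

Next apply the lemma on the time interval $(0,1]$, with $\sigma=s-1$, to small balls covering the closure of $A$. We have $U^{[R]}=u(\cdot,t)$ for $t=R^{-2\alpha}$. So \eqref{loc1} becomes
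\[
\|U^{[R]}\|_{\Cc^\gamma(A)}\lesssim R^{\gamma-s}\qquad(\gamma\ge s).
\]
Interpolation between $\gamma=s$ and $\gamma=k+1$ gives $\|\nabla^kU^{[R]}\|_{L^\infty(A)}\lesssim R^{k-s}$ for $k>s$. If $s$ is not an integer, this shows $U\in\Xc^{2\alpha-1,s}$.

\textbf{Step 2: Integer $s$.} It remains to bound $\nabla^su$ on $A$, uniformly for $t\le1$. Put $z=x\cdot\nabla u+(2\alpha-1)u$. Then $\dv z=0$ and, by self-similarity,
\[
\curl z=x\cdot\nabla\om+2\alpha\om=-2\alpha t\,\pa_t\om=2\alpha t\big(\La\om+\dv(u\om)\big).
\]
We work on slightly larger annuli. By \eqref{loc1}, both $\om$ and $u\om$ are $O(t^{-1})$ in $\Cc^{\sigma+2\alpha}$ there. So $\curl z$ is bounded in $\Cc^{\sigma+\alpha-1}$. Since $z$ is bounded in $\Cc^\sigma$, interior estimates for the div-curl system bound $z$ in $\Cc^{\sigma+\alpha}(A)$.

Now let $w=\pa^\beta u$ with $|\beta|=\sigma$. Then $\dv w=0$, and $\curl w$ is bounded by \eqref{loc2}. Also $x\cdot\nabla w=\pa^\beta z-(2\alpha-1+\sigma)w$ is bounded. The symmetric part $S$ of $\nabla w$ is a trace-free $2\times2$ matrix, so $|Sx|=\|S\|\,|x|$. Hence $\nabla w$ is bounded on $A$.

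\textbf{Step 3: Bounds for $K$ and $U(0)$.} We now know that $\Omega\in C_b^\infty$. Using \eqref{loc2} with $\sigma=0$ and letting $t\to0$, we get
\[
\limsup_{|y|\to\infty}|y|^{2\alpha}|\Omega(y)|\le C(\alpha)M .
\]
Both facts are unchanged by translation. Choose $a$ such that $\tilde U=U^a$ vanishes at the origin, with $a=0$ if $\alpha\le\frac14$. Then $\tilde U=\Bc\tilde\Omega$. Lemma \ref{apriori}(i), then \eqref{BS1} with $r=2/\alpha$, then Lemma \ref{apriori}(ii) give $|\tilde\Omega|\le C(\alpha,M)\bkt y^{-2\alpha}$. If $\alpha>\frac14$, Lemma \ref{normal}(i) applied to $\tilde U$ gives $\kappa|a|=|c(\tilde U)|\le C(\alpha,M)$. Since $U=\tilde U^{-a}$, we conclude that $K+|U(0)|\le C(\alpha,M)$.
\end{proof}

\section{Decay estimates of $V$}\label{sec:decay}
\begin{proposition}\label{Vbound}
If $\alpha>\frac14$, every normalized admissible profile satisfies \eqref{estV}.
\end{proposition}
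\begin{proof}
By \eqref{duh} and Lemma \ref{linear}(b), it suffices to bound $N$ in $\Xc^{4\alpha-1,s-1}$. Proposition \ref{Ubound} gives
\[
U\cdot\nabla U\in\Xc^{4\alpha-1,s-1},\qquad D:=\pa_iU_j\,\pa_jU_i=\pa_i\pa_j(U_iU_j)\in\Xc^{4\alpha,s-1}.
\]
Let $E=-\frac1{2\pi}\log|x|$ and $\Pi=\nabla E*D$. The integral converges since $4\alpha>1$. For $R\ge1$ put $\zeta_R=\zeta(8\,\cdot/R)$. Two integrations by parts, as in Serfati's splitting of the kernel \cite{Serfati}, give
\[
\Pi=(\zeta_R\nabla E)*D+\pa_i\pa_j\big((1-\zeta_R)\nabla E\big)*(U_iU_j).
\]
After rescaling by $R$, the first term is $(\zeta_1\nabla E)*D^{[R]}$. This kernel is integrable and supported in $B_{1/4}$, so on $A$ the term inherits the bounds of $D^{[R]}$. For $|y|\le2R$, the derivatives of order $k$ of the second term are at most
\[
C\int(R+|x|)^{-3-k}\bkt x^{2-4\alpha}dx\lesssim R^{1-4\alpha-k},
\]
because $\frac14<\alpha<1$. Taking $R=1$ also handles the ball $B_2$. Hence $\Pi\in\Xc^{4\alpha-1,s-1}$.

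The field $U\cdot\nabla U+\Pi$ is divergence free and has the same curl as $N$. Both fields lie in $L^q$, with $q$ as in the proof of Lemma \ref{normal}. So they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) for $s\ge1$]
Proposition \ref{exist} and Lemma \ref{normal} give a normalized admissible profile. Propositions \ref{Ubound} and \ref{Vbound} give smoothness and the estimates. Since \eqref{vort} is the curl of \eqref{profile}, a smooth pressure exists.

For $\alpha>\frac14$, \eqref{estV} gives $|u-e^{-t\La}u_0|\lesssim t(t^\kappa+|x|)^{1-4\alpha}$, which tends to zero in $L^2_{loc}$. For $\alpha\le\frac14$, we have $u(t)=\Bc\om(t)\to\Bc\om_0=u_0$ pointwise and locally boundedly, because $\om(t)\to\om_0$ weakly and $|\om(t)|\lesssim|x|^{-2\alpha}$.
\end{proof}

To see that the rate is optimal, let $v=u-e^{-t\La}u_0$ and $\varphi\in C_c^\infty(\R^2\setminus\{0\})$. As $t\to0$,
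\[
\frac1t\bkt{\curl v(t),\varphi}=\frac1t\int_0^t\big(\bkt{u\om,\nabla\varphi}-\bkt{\curl v,\La\varphi}\big)\,d\tau\longrightarrow\bkt{u_0\om_0,\nabla\varphi}.
\]
If $V=o(|y|^{1-4\alpha})$, the left side tends to zero. In that case $\dv(u_0\om_0)=0$ away from the origin.

\section{Weak solutions and bounded data}\label{sec:weak}
In this section $\frac12<\alpha<1$ and $s\ge0$. By Lemma \ref{linear}(a), $U_0\in C_b^\infty\cap L^r$ for all $r>p_*$. We again write $v=t^{\kappa-1}V(x/t^\kappa)$.

\subsection{Smoothness}
\begin{lemma}\label{smooth}
Let $U$ be a weak solution with $V\in L^{p_*}$. Then $u(t)\to u_0$ in $L^2_{loc}$, and
\begin{equation}\label{mild}
V=-\Tc(U\otimes U).
\end{equation}
Moreover $U\in C_b^\infty$, and each derivative is bounded in terms of $\alpha$, $M$ and $\|U\|_{L^\infty}$.
\end{lemma}
\begin{proof}
The norm $\|v(t)\|_{L^{p_*}}$ does not depend on $t$. Approximating $V$ by functions in $C_c$, we see that $v(t)\to0$ in $L^2_{loc}$, hence weakly in $L^{p_*}$.

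Both $U\otimes U$ and $W:=\Tc(U\otimes U)$ lie in $L^{p_*/2}+L^{p_*}$. The field $w=t^{\kappa-1}W(x/t^\kappa)$ solves $(\pa_t+\La)w=\PP\dv(u\otimes u)$, and it also tends weakly to zero as $t\to0$. Testing the equation for $v+w$ with $\nabla^\perp e^{-(1-t)\La}\varphi$ gives $\curl(V+W)=0$. Since also $\dv(V+W)=0$, we obtain \eqref{mild}.

We now use the usual splitting of a critical norm into a small part and a bounded part (see \cite{LR}). Write $V=V_1+V_2$ with $\|V_1\|_{L^{p_*}}$ small and $V_2\in L^\infty$. Then
\[
V+\Tc(V_1\otimes V)=-\Tc G,\qquad G=V_2\otimes V+V\otimes U_0+U_0\otimes V+U_0\otimes U_0\in L^{p_*}.
\]
By Lemma \ref{Tmap}, $\Tc G\in L^{p_*}\cap L^{4p_*}$, and $X\mapsto\Tc(V_1\otimes X)$ is a contraction on both spaces. The Neumann series shows that $V\in L^{4p_*}$. Then $U\otimes U\in L^{2p_*}$, so $V\in L^\infty$. Repeated use of \eqref{mild} and the last part of Lemma \ref{Tmap} bounds all derivatives.
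\end{proof}

\subsection{Uniform bounds}
\begin{proposition}\label{weak}
Every weak solution with $V\in L^{p_*}$ satisfies \eqref{estU} and \eqref{estV}.
\end{proposition}
\begin{proof}
\textbf{Step 1: From local $L^2$ to $L^\infty$.} Since $V\in L^{p_*}\cap C_b^\infty$, the vorticity tends to zero at infinity. Choose a sign and a point $y_0$ with $\pm\Omega(y_0)=\|\Omega\|_{L^\infty}$. By \eqref{vort}, $\pm\La\Omega(y_0)=\|\Omega\|_{L^\infty}$. Lemma \ref{maxp}, with $\ell$ defined by $c\ell^{-2\alpha}=2$, gives $\|\Omega\|_{L^\infty}\le2\|\rho_\ell*\Omega\|_{L^\infty}$. Move the curl onto $\rho_\ell$ and use the interior estimate for the div-curl system. We obtain
\begin{equation}\label{reverse}
\|U\|_{L^\infty}\le C(\alpha)\sup_y\|U\|_{L^2(B_1(y))}.
\end{equation}

\textbf{Step 2: Local energy.} We follow the uniformly local energy method of \cite{LR}, at the scale $R=\max(1,\|U\|_{L^\infty})$. Implied constants in this step depend only on $\alpha$. For $j\in\Z^2$ set
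\[
\phi_j(x)=\zeta(x/R-j),\qquad e_j(t)=R^{-2}\int|u(t)|^2\phi_j\,dx .
\]
By \eqref{mild}, the pressure is $p=(-\Delta)^{-1}\dv\dv(u\otimes u)$. Split $u\otimes u$ into its parts inside and outside $B_{4R}(Rj)$. Use $L^2$ boundedness for the first part and the gradient of the kernel for the second. This gives constants $c_j(t)$ with
\[
R^{-1}\|p-c_j\|_{L^2(B_{2R}(Rj))}\lesssim\|u\|_{L^\infty}\sum_l\bkt{j-l}^{-3}e_l^{1/2}.
\]
We also have $2u\cdot\La u\ge\La|u|^2$ pointwise \cite{CC}, $|\La\phi_j|\lesssim\bkt{x/R-j}^{-3}$, and $\|u(t)\|_{L^\infty}\le Rt^{\kappa-1}$. Therefore, for $0<t\le1$,
\[
e_j'\le R^{-2}\int\Big(|u|^2|\La\phi_j|+\big(|u|^2+2|p-c_j|\big)|u||\nabla\phi_j|\Big)dx\lesssim t^{\kappa-1}\sum_l\bkt{j-l}^{-3}e_l .
\]

The numbers $e_j(t)$ are bounded in $j$ and $t$, because $v$ is bounded in $L^{p_*}$ and $|e^{-t\La}u_0|\lesssim M|x|^{1-2\alpha}$. Their limits at $t=0$ are at most $CM^2R^{2-4\alpha}\bkt j^{2-4\alpha}$. Convolution with $\bkt j^{-3}$ is bounded on $\ell^\infty$, both without weight and with the weight $\bkt j^{4\alpha-2}$. Since $t^{\kappa-1}$ is integrable, iterating the integrated inequality gives $e_j(1)\lesssim M^2R^{2-4\alpha}\bkt j^{2-4\alpha}$. In other words,
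\begin{equation}\label{energy}
\|U\|_{L^2(B_R(Rj))}\lesssim MR^{2-2\alpha}\bkt j^{1-2\alpha}.
\end{equation}
Combined with \eqref{reverse}, this yields $R\lesssim1+MR^{2-2\alpha}$. Hence $R\le C(\alpha,M)$.

\textbf{Step 3: Decay.} By Lemma \ref{smooth}, all derivatives of $U$ are now bounded in terms of $\alpha$ and $M$. Interpolating these bounds with \eqref{energy}, we get a bound for $V$ in $\Xc^{m,0}$ with $m=\alpha-\frac12$.

Suppose first that $s<1$. We have $U_0\otimes U_0\in\Xc^{4\alpha-2,s}$. If $V\in\Xc^{m,0}$, the remaining terms of $U\otimes U$ belong to $\Xc^{m+\min(m,2\alpha-1),0}$. So \eqref{mild} and Lemma \ref{linear}(c) allow us to replace $m$ by
\[
\min\big(4\alpha-2+s,\ m+\min(m,2\alpha-1)\big).
\]
After finitely many steps $m=4\alpha-2+s$. This is \eqref{estV}, and \eqref{estU} follows from Lemma \ref{linear}(a).

If $s\ge1$, use this result with $2-2\alpha$ in place of $s$. It gives $|\nabla V|\lesssim\bkt y^{-2\alpha}$. So $U$ is a normalized admissible profile, and Propositions \ref{Ubound} and \ref{Vbound} apply.
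\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}
\noindent\textit{Existence for $s<1$.} Average the rotated copies of $u_0$ against an approximate identity on the rotation group. This produces divergence-free homogeneous data $u_0^n\to u_0$ in $L^2_{loc}$, which are smooth and uniformly bounded on $\Sp^1$. The profiles $U^n$ from Section \ref{sec:decay} have $V^n\in L^{p_*}$. So Proposition \ref{weak} with $s=0$ bounds them uniformly in $n$. A subsequence converges in $C^\infty_{loc}$ to a solution with $|U-U_0|\lesssim\bkt y^{2-4\alpha}\in L^{p_*}$. Lemma \ref{smooth} and Proposition \ref{weak} apply to this solution.

\smallskip\noindent\textit{Part (ii).} The first claim is Lemma \ref{smooth} together with Proposition \ref{weak}. The second follows from the embedding $H^\alpha(\R^2)\subset L^{p_*}(\R^2)$, which holds for $\alpha\ge\frac23$.

For the third claim, recall the construction in \cite[Proposition 3.2 and Theorem 3.1]{HS}. There $s=1$, and $V$ is a weak limit as $\nu\to0$ of divergence-free fields $V_\nu\in H^1$, which are bounded in $L^2$. The field $U_\nu=U_0+V_\nu$ solves \eqref{profile} with the added term $-\nu\Delta V_\nu$. Thus $W=\curl V_\nu\in L^2$ satisfies
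\[
-\nu\Delta W+\La W-W-\kappa y\cdot\nabla W+\dv(U_\nu W)=-U_\nu\cdot\nabla\curl U_0 .
\]
The right side is bounded in $L^2$ uniformly in $\nu$, by Lemma \ref{linear}(a).

We first check that $W\in H^1$ for fixed $\nu$. The commutator $[\Delta_j,y\cdot\nabla]$ is a Fourier multiplier that is bounded uniformly in $j$. So the $L^2$ estimate for $\Delta_jW$ gives
\[
\nu4^j\|\Delta_jW\|_{L^2}\lesssim1+\|W\|_{L^2}+2^j\|\Delta_j(U_\nu W)\|_{L^2}\qquad(j\ge0).
\]
Since $U_\nu W\in H^{-\eps}$ for all $\eps>0$, we get $W\in H^{1/2}$. Then $V_\nu\in H^{3/2}$ and $U_\nu W\in H^{1/2}$, and the same inequality gives $W\in H^1$.

We may now test the equation with $\zeta(y/L)W$ and let $L\to\infty$. This gives $\|\Lambda^\alpha W\|_{L^2}^2\lesssim1+\|W\|_{L^2}^2$, uniformly in $\nu$. Since $\|W\|_{L^2}^{1+\alpha}\le\|V_\nu\|_{L^2}^{\alpha}\|\Lambda^\alpha W\|_{L^2}$, the fields $V_\nu$ are bounded in $H^{1+\alpha}\subset L^{p_*}$. Hence $V\in L^{p_*}$.\qed

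\section{A singular self-similar solution}\label{sec:sing}
\begin{proof}[Proof of Theorem \ref{singular}]
\textbf{Step 1: An equation on the circle.} Put $\lambda=2-2\alpha$. In polar coordinates we look for a steady solution
\[
u_0=\nabla^\perp\big(r^\lambda g(\theta)\big),\qquad g=\sum_{k=2,4,6,\dots}g_k\sin k\theta .
\]
Then $\om_0=r^{-2\alpha}w$ with $w=g''+\lambda^2g$, and
\[
u_0\cdot\nabla\om_0=r^{-4\alpha}Q,\qquad Q=Q(\alpha,g):=\lambda gw'+2\alpha g'w .
\]
The function $Q$ is again a sine series with even frequencies. For $0<a<k+2$, the Fourier transform of $r^{-a}e^{ik\theta}$, taken as a principal value if $a\ge2$, is
\[
(-i)^k2^{2-a}\pi\,\frac{\Gamma(\frac{k+2-a}2)}{\Gamma(\frac{k+a}2)}\,|\xi|^{a-2}e^{ik\arg\xi}.
\]
Using this classical formula for $a=2\alpha$ and $a=4\alpha$, we find that, away from the origin,
\[
\La(r^{-2\alpha}\sin k\theta)=c_k\,r^{-4\alpha}\sin k\theta,\qquad c_k=4^\alpha\frac{\Gamma(\frac k2+1-\alpha)\,\Gamma(\frac k2+2\alpha)}{\Gamma(\frac k2+\alpha)\,\Gamma(\frac k2+1-2\alpha)}.
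\]
So, for smooth $g$, the equation $\La\om_0+u_0\cdot\nabla\om_0=0$ on $\R^2\setminus\{0\}$ is equivalent to
\begin{equation}\label{modes}
\mu_k(\alpha)\,g_k=Q_k(\alpha,g),\qquad\mu_k:=(k^2-\lambda^2)c_k,\qquad k=2,4,\dots
\end{equation}

\textbf{Step 2: Bifurcation from $\alpha=1$.} The functions $\mu_k$ are holomorphic near $\alpha=1$, with
\[
\mu_k(1)=k^2(k^2-4),\qquad\mu_2(\alpha)=64(1-\alpha)+O((1-\alpha)^2).
\]
By Stirling's formula, $|\mu_k|\gtrsim k^{7/2}$ for all $k\ge4$ and all $\alpha$ in a complex disc around $1$. Hence the multiplier $(\mu_k^{-1})_{k\ge4}$ maps $H^n(\Sp^1)$ to $H^{n+7/2}(\Sp^1)$ and depends analytically on $\alpha$. The quadratic map $Q$ sends $H^n$ to $H^{n-3}$ for $n\ge4$.

Write $g=\eps\sin2\theta+h$, where $h$ contains the modes $k\ge4$. By the implicit function theorem in $H^4$, the equations \eqref{modes} with $k\ge4$ have an analytic solution $h(\alpha,\eps)=O(\eps^2)$ near $(1,0)$. It is smooth in $\theta$, since each use of \eqref{modes} gains half a derivative.

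The function $Q(\alpha,\sin2\theta)$ is a multiple of $\sin4\theta$. So $Q_2=\eps^3q(\alpha,\eps)$ with $q$ analytic. At $\alpha=1$ we have $Q=(g'^2)'$, and therefore
\[
192\,h_4=-8\eps^2+O(\eps^3),\qquad Q_2=-16\eps h_4+O(\eps^4)=\tfrac23\eps^3+O(\eps^4).
\]
The remaining equation is $\mu_2(\alpha)=\eps^2q(\alpha,\eps)$, with $q(1,0)=\frac23$. It has the solution
\[
\alpha=1-\frac{\eps^2}{96}+O(\eps^3).
\]
Thus every $\alpha<1$ close enough to $1$ is attained with some $\eps\ne0$.

\textbf{Step 3: Behavior at the origin and at infinity.} Since $\alpha<1$, we have $u_0\in L^2_{loc}$. The distribution $\curl(\La u_0+\dv(u_0\otimes u_0))$ is supported at the origin and is homogeneous of degree $-4\alpha\notin\Z$. So it vanishes. By homogeneity, $(1-\kappa)u_0+\kappa y\cdot\nabla u_0=0$. Hence $U=u_0$ is a weak solution of \eqref{profile}.

By Lemma \ref{linear}(a) with $s=2$, we have $|\La U_0|\lesssim\bkt y^{1-4\alpha}$, so that $|\pa_te^{-t\La}u_0|\lesssim|x|^{1-4\alpha}$. Therefore $|u_0-U_0|\lesssim\min(|y|^{1-2\alpha},|y|^{1-4\alpha})$, which gives the stated integrability. Theorem \ref{main}(i) provides a second solution, which is smooth.
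\end{proof}

\appendix
\section{Appendix: Proofs of the linear estimates}\label{app}
\begin{proof}[Proof of Lemma \ref{linear}]
For $g\in\Xc^{m,\sigma}$ and $0<t\le1$, let $f=t^{-m\kappa}g(\cdot/t^\kappa)$, so that $f^{[R]}=g^{[R/t^\kappa]}$. We take $g=N$ in (b) and $g=F$ in (c). In (a) we take $t=0$, $f=u_0$, $m=2\alpha-1$ and $\sigma=s$. We will use the bounds
\begin{equation}\label{size}
t^{\kappa-2}|N(x/t^\kappa)|\lesssim t^{-(1-\kappa)_+}|x|^{-\min(2\alpha,\,4\alpha-1)},\qquad|F(x/t^\kappa)|\lesssim\bkt x^{-m}.
\end{equation}
The time weights that arise are $t^{-(1-\kappa)_+}$ in (b) and at most $t^{2\kappa-2}(1-t)^{-\kappa}$ in (c). Both are integrable. For bounded $y$, put the derivatives on the kernel when $t\le\frac12$ and on $f$ when $t\ge\frac12$.

Now let $|y_0|=R\ge2$ and $\chi=\zeta(4(\cdot-y_0)/R)$. We estimate on $B_{R/8}(y_0)$, splitting $f=\chi f+(1-\chi)f$.

\textit{The near part.} Let $[\,\cdot\,]_\sigma$ be the homogeneous $C^\sigma$ seminorm, or the supremum norm if $\sigma=0$. Uniformly in $t$,
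\[
\|\nabla^k(\chi f)\|_{L^\infty}\lesssim R^{-m-k}\quad(k\le\sigma),\qquad[\chi f]_\sigma\lesssim R^{-m-\sigma}.
\]
For $t\ge\frac12$ we also have $\|\nabla^k(\chi f)\|_{L^\infty}\lesssim R^{-m-\sigma}$ when $k>\sigma$. Convolution with $H_{1-t}$ preserves all these bounds. For $t\le\frac12$ and $k>\sigma$ we use
\[
\|\nabla^kH_{1-t}*(\chi f)\|_{L^\infty}\lesssim[\chi f]_\sigma ,
\]
which holds because the derivatives of $H_{1-t}$ have mean zero and a finite first moment.

In (c), the kernels $\nabla^k\Oc_{1-t}$ have mean zero. Since $\sigma<1$, we have $\int|\nabla^k\Oc_{1-t}(z)|\bkt z^\sigma dz\lesssim(1-t)^{-\kappa}$ if $k=0$ or $t\le\frac12$. In the other case we put the derivatives on $\chi f$. Either way the near part is $O((1-t)^{-\kappa}R^{-m-\sigma})$.

\textit{The far part.} In (a) and (b), \eqref{kernels} and \eqref{size} bound the derivatives of order $k$ by
\[
C\int(R+|x|)^{-2-2\alpha-k}|f(x)|\,dx\lesssim R^{-m-k},
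\]
with the extra factor $t^{-(1-\kappa)_+}$ in (b). In (a) the integral converges because $\alpha>\frac14$. In (c), apart from the factor $t^{2\kappa-2}$, the bound is
\[
C\int(R+|x|)^{-3}\bkt x^{-m}dx\lesssim R^{-3}+R^{-1-m}\log R\lesssim R^{-m-\sigma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{Tmap}]
By \eqref{kernels} and Young's inequality, the integrand of $\Tc F$ has $L^r$ norm at most
\[
Ct^{2\kappa-2}(1-t)^{-\kappa(1+2/q-2/r)}\|F\|_{L^q}.
\]
This is integrable in $t$ when $\frac1q-\frac1r<\frac1{p_*}$.

In the case of equality, let $\|F\|_{L^q}=1$ and $\delta>0$. The part of the integral with $1-t>\delta$ is $O(\delta^{-2\kappa/r})$ in $L^\infty$. The remaining part is $O(\delta^{1-\kappa})=O(\delta^{2\kappa/p_*})$ in $L^q$. Given $h>0$, choose $\delta$ so that the first bound equals $h/2$. Then
\[
|\{|\Tc F|>h\}|\lesssim h^{-q(1+r/p_*)}=h^{-r}.
\]
This holds for every $q\in(1,p_*)$, so the Marcinkiewicz theorem gives the strong bound.

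For the last claim, the part with $t\le\frac12$ maps $L^\infty$ into $C_b^\infty$. For $t\ge\frac12$, the integrand has norm at most $C(1-t)^{-\kappa(\alpha+1/2)}\|F\|_{\Cc^\gamma}$ in $\Cc^{\gamma+\alpha-1/2}$, and $\kappa(\alpha+\frac12)<1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} D. Albritton, M. Colombo, Non-uniqueness of Leray solutions to the hypodissipative Navier--Stokes equations in two dimensions, \emph{Comm. Math. Phys.} 402 (2023).
\bibitem{AGKR} D. Albritton, J. Guillod, M. Korobkov, X. Ren, Forward self-similar solutions to the 2D Navier--Stokes equations, arXiv:2601.03161.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BP} Z. Bradshaw, P. Phelps, Spatial decay of discretely self-similar solutions to the Navier--Stokes equations, arXiv:2202.08352.
\bibitem{CH} A. Cheskidov, H. Hou, On non-uniqueness of mild solutions and stationary singular solutions to the Navier--Stokes equations, arXiv:2603.03666.
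\bibitem{Choi} H. Choi, Self-similar solutions of the two-dimensional incompressible Euler equation from large initial data, arXiv:2607.19700.
\bibitem{CV} P. Constantin, V. Vicol, Nonlinear maximum principles for dissipative linear nonlocal operators and applications, \emph{Geom. Funct. Anal.} 22 (2012).
\bibitem{CC} A. C\'ordoba, D. C\'ordoba, A maximum principle applied to quasi-geostrophic equations, \emph{Comm. Math. Phys.} 249 (2004).
\bibitem{GLX} C. Gui, H. Liu, C. Xie, On the forward self-similar solutions to the two-dimensional Navier--Stokes equations, arXiv:2601.03833.
\bibitem{GLX2} C. Gui, H. Liu, C. Xie, Large forward discretely self-similar solutions to the two-dimensional Navier--Stokes equations with rough data, arXiv:2609.28157.
\bibitem{HQSZ} T. Y. Hou, X. Qin, P. Song, W. Zhang, Self-similar solutions of the 2D incompressible Euler equations via a Lagrangian construction, arXiv:2610.25783.
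\bibitem{HS} T. Y. Hou, P. Song, Forward self-similar solutions to the 2D hypodissipative Navier--Stokes equations, arXiv:2603.12497.
\bibitem{JS} H. Jia, V. \v Sver\'ak, Local-in-space estimates near initial time for weak solutions of the Navier--Stokes equations and forward self-similar solutions, \emph{Invent. Math.} 196 (2014).
\bibitem{LMZ} B. Lai, C. Miao, X. Zheng, Forward self-similar solutions of the fractional Navier--Stokes equations, \emph{Adv. Math.} 352 (2019).
\bibitem{LMZ2} B. Lai, C. Miao, X. Zheng, Forward self-similar solutions of the Navier--Stokes equations in $\R^n$, arXiv:2609.33316.
\bibitem{LR} P. G. Lemari\'e-Rieusset, \emph{Recent Developments in the Navier--Stokes Problem}, Chapman \& Hall/CRC, 2002.
\bibitem{MZ} C. Miao, X. Zheng, Global regularity and decay behavior for Leray equations with critical-dissipation and its application to self-similar solutions, arXiv:2209.00153.
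\bibitem{Serfati} P. Serfati, Solutions $C^\infty$ en temps, $n$-log Lipschitz born\'ees en espace et \'equation d'Euler, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 320 (1995).
\bibitem{Sv} V. \v Sver\'ak, On Landau's solutions of the Navier--Stokes equations, \emph{J. Math. Sci.} 179 (2011).
\bibitem{Taylor} M. E. Taylor, \emph{Partial Differential Equations III}, 2nd ed., Springer, 2011.
\bibitem{WZ} H. Wang, Z. Zhang, A frequency localized maximum principle applied to the 2D quasi-geostrophic equation, \emph{Comm. Math. Phys.} 301 (2011).
\end{thebibliography}
\end{document}
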